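# Comparative conditional probability: undecidability and a complete axiomatization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which laws of probability and statistics follow from axioms for judgments of the form "A given B is no more likely than C given D"? We prove that, once fair coins are available, no algorithm can tell. This remains true after adding any finite set of valid axioms. In particular, the logic of comparative conditional probability is not finitely axiomatizable, as Ibeling, Icard, Mierzewski and Mossé conjectured. We then show that coins of arbitrary bias and one further axiom, Reichenbach's common-cause inequality, yield exactly the laws of numerical probability. We also refute Domotor's 1969 representation theorem for quadratic probability and settle the three conjectures of Mayo-Wilson and Saraf.

## 1. Introduction

Mayo-Wilson and Saraf [MS] ask which statistical principles survive when probabilities are replaced by comparisons $A|B\preceq C|D$. They use the axioms of Krantz, Luce, Suppes and Tversky [KLST], and assume that experiments can be mixed by a fair coin. They treat several principles one at a time (see also [M]) and ask for an efficient way to compute what given comparisons entail. Behind this lies a problem going back to Koopman [K]: which axioms for such comparisons capture numerical probability?

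### Previous results

For *unconditional* comparisons the answer is known. A finite order is numerical exactly when it satisfies the cancellation conditions [KPS, S]. Equivalently, it extends to an order in which every event splits into two equally likely halves [KPS]. Finitely many axioms and a rule for adding such halves, the *polarization rule*, form a complete proof system [B, IIMM]. Without the rule, no finite system is complete [IIMM]. A recent analogue for majority judgments is [MP].

For *conditional* comparisons less is known.

- The representation theorems of [K, L, KLST, H] give sufficient conditions that include richness or Archimedean assumptions.
- Suppes and Zanotti [SZ] give necessary and sufficient conditions for an order extended to integer-valued functions. These include an Archimedean axiom.
- Domotor [D] proposed cancellation conditions for comparisons of products of probabilities. His sufficiency argument is questioned in [IIMM, §4.2].
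- Ibeling et al. [IIMM] axiomatize a richer language with explicit sums and products. They leave the comparative conditional language unaxiomatized and conjecture that it has no finite axiomatization.

### New results

An *order* is a relation satisfying the axioms of [KLST] used in [MS], recalled in §2. A *principle* is a Boolean combination of comparisons, read as a statement about all events. An order has *fair coins* if every event splits into two equally likely halves.

**Theorem 1 (undecidability).** Let $T$ be any finite set of numerically valid principles, possibly empty. No algorithm decides whether a given principle holds in all orders that have fair coins and satisfy $T$.

**Corollary.** No finite set of valid axiom schemes is complete for comparative conditional probability, with or without the polarization rule.

This proves the conjecture of [IIMM]. It also shows that the method that solves the unconditional problem cannot solve the conditional one.

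Say that an order has *all coins* if, for every finite subalgebra and every $C|D$ with $D$ non-null, some event $Z$ satisfies $Z|B\sim C|D$ for all non-null atoms $B$ of the subalgebra. Consider the following axiom.

> **(F)** Let $A\cap H$ and $A\cap H^c$ be non-null. Suppose $B|A\cap H\sim B|H$ and $B|A\cap H^c\sim B|H^c$. If $A|H\succ A|H^c$ and $B|H\succ B|H^c$, then $B|A\succ B|\Omega$.

Numerically, (F) is Reichenbach's theorem that two effects of a common cause are positively correlated [R, §19].

**Theorem 2 (representation and completeness).**

1. An order that has all coins and satisfies (F) is represented by a finitely additive probability with values in an ordered field.
2. An order on a finite algebra is represented by a real probability if and only if it extends to an order that has all coins and satisfies (F).
3. The axioms for orders, (F), and one rule for adding a coin prove exactly the numerically valid principles.

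**Theorem 3.** Axiom (F) cannot be omitted from Theorem 2. Domotor's axioms for quadratic probability do not imply representability, even on three atoms.

**Theorem 4.** In the framework of [MS], with finite parameter sets:

1. If uniform mixtures exist, entailment between finitely many comparisons is undecidable.
2. The strong law of likelihood has an exact qualitative form for disjoint events.
3. The existence of priors and of uniform mixtures (their Assumptions 1 and 2, both conjectured to be derivable) can fail.
4. The general stopping rule principle (their Conjecture 1) holds.

## 2. Orders

An *order* on an algebra of subsets of $\Omega$ consists of a set of *null* events and a relation $\preceq$ on expressions $A|B$ with $B$ non-null. It satisfies the following axioms.

- **A1.** $\preceq$ is total and transitive.
- **A2.** $\Omega$ is non-null, and $A$ is null iff $A|\Omega\preceq\emptyset|\Omega$.
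- **A3.** $A|A\sim B|B$ and $A|B\preceq\Omega|C$.
- **A4.** $A\cap B|B\sim A|B$.
- **A5.** Let $A\cap B=A'\cap B'=\emptyset$. If $A|C\preceq A'|C'$ and $B|C\preceq B'|C'$, then $A\cup B|C\preceq A'\cup B'|C'$. The conclusion is strict if a premise is.
- **A6.** Let $C\subseteq B\subseteq A$ and $C'\subseteq B'\subseteq A'$.
  - (a) If $B|A\preceq C'|B'$ and $C|B\preceq B'|A'$, then $C|A\preceq C'|A'$. The conclusion is strict if a premise is.
  - (b) If $B|A\preceq B'|A'$ and $C|B\preceq C'|B'$, then $C|A\preceq C'|A'$. The conclusion is strict if a premise is and $C$ is non-null.

An order is *numerical* if it is the order of the conditional probabilities of a finitely additive real probability.

In a principle, events are Boolean terms in event letters. As in [IIMM], a comparison with a null condition counts as true. Thus A1–A6 amount to finitely many principles. A principle is *numerically valid* if it holds in all numerical orders. Numerical validity is decidable by Tarski's theorem [T].

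Write $[A|B]$ for the $\sim$-class of $A|B$, called its *value*, and put $P(A)=[A|\Omega]$. Let $\operatorname{cmp}(x,y)$ be $-1$, $0$ or $1$ according as $x<y$, $x=y$ or $x>y$. The following facts are standard [KLST, MS].

**Lemma 1.** All conditioning events below are assumed non-null.

(a) The values $0=[\emptyset|B]$ and $1=[B|B]$ are least and greatest. Complementing both events in a comparison reverses it. Null events form an ideal, and $[A|B]=0$ iff $A\cap B$ is null.

(b) Let $C\subseteq B\subseteq A$ and $C'\subseteq B'\subseteq A'$, and put $s=\operatorname{cmp}([C|A],[C'|A'])$.

- If $[B|A]=[B'|A']$, then $s=\operatorname{cmp}([C|B],[C'|B'])$.
- If $[C|B]=[C'|B']\ne0$, then $s=\operatorname{cmp}([B|A],[B'|A'])$.

In particular, $P(A\cap B)$ and $P(B)$ determine $[A|B]$, so null events can be ignored.

(c) *Exchange.* If $C\subseteq B\cap B'$ and $B\cup B'\subseteq A$, then
$$\operatorname{cmp}([C|B],[B'|A])=\operatorname{cmp}([C|B'],[B|A]).$$

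(d) *Averaging.* For disjoint $B,B'$,
$$\operatorname{cmp}([A|B],[A|B\cup B'])=\operatorname{cmp}([A|B],[A|B']).$$
Hence, if $A$ has value $x$ given each non-null cell of a finite partition of $G$, then $[A|G]=x$.

*Proof.* (a) The greatest value comes from A3 and A4. If complementation failed to reverse a comparison, A5 would give $1<1$. This also yields the least value, and A5 then gives the ideal property.

Let $C\subseteq B$. If $[C|B]=0$, then $C$ is null by A6(b). If $C$ is null, then $P(B\setminus C)=P(B)$, so A6(b) excludes $[B\setminus C|B]<1$. Hence $[C|B]=0$.

(b) Use A6(b) and totality. Part (a) covers the case where $C$ or $C'$ is null.

(c) If the two signs differed, A6(a) would give $[C|A]<[C|A]$.

(d) Put $G=B\cup B'$. We may assume that $A\cap G$ is non-null. By (c),
$$\operatorname{cmp}([A|B],[A|G])=\operatorname{cmp}([B|A\cap G],[B|G]),$$
and likewise for $B'$. The two right-hand sides are opposite by (a). So either $[A|G]$ lies strictly between $[A|B]$ and $[A|B']$, or all three are equal. ∎

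## 3. Proof of Theorem 1

We use Mihailova's theorem [Mi]: *there is a subgroup $G=\langle g_1,\dots,g_r\rangle$ of $SL_4(\mathbb Z)$ for which no algorithm decides whether a given $h\in SL_4(\mathbb Z)$ lies in $G$.*

For each $h$ we compute a principle $\Phi_h$. Its premises allow an independence statement to be carried around the cycles of a graph, and each circuit multiplies a parameter by a generator. If $h\in G$, this proves $\Phi_h$. If $h\notin G$, we construct a countermodel in which any bounded number of comparisons agree with some real probability. The use of such locally representable structures goes back to Scott and Suppes [SS].

Fix $k\ge2$ such that each member of $T$, and each principle expressing A1–A6, contains at most $k$ comparisons. Put
$$n=k(8r+4).$$

### 3.1 Calculating with fair coins

Take an order with fair coins and a finite partition of $\Omega$ into non-null *base events*, indexed by $\Lambda$. Suppose each base event is divided into $2^N$ equally likely *cells*. We can increase $N$ by halving every cell. The new cells within a base event are equally likely by A5.

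Let $0\le a\le b$ be vectors in $\mathbb Z^\Lambda$ with $b\neq 0$. For large $N$, choose unions of cells $A\subseteq B$ containing $a_\lambda$ and $b_\lambda$ cells of base event $\lambda$. Define
$$\langle a|b\rangle=[A|B].$$

By A5 and Lemma 1(b), the choice of cells does not matter. Multiplying both vectors by a positive integer does not change the value: take disjoint copies of $(A,B)$ and use averaging. Thus $N$ does not matter either, and scaling extends the definition to rational vectors. Nested vectors can be realized by nested events, so Lemma 1(b,c) applies to these values.

**Lemma 2.** Fix nonzero $b,d\ge0$, and consider pairs $(a,c)$ with $0\le a\le b$ and $0\le c\le d$. Call such a pair *tied* if $\langle a|b\rangle=\langle c|d\rangle$. Any such pair in the rational span of tied pairs is tied.

*Proof.* By A5, as long as all pairs stay within the stated bounds, the following operations preserve both being tied and being untied: adding a tied pair, and multiplying or dividing by a positive integer.

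Clear denominators and move negative terms to write
$$q(a,c)+\sum_i(a_i,c_i)=\sum_j(a'_j,c'_j),$$
where $q$ is a positive integer and the pairs in the sums are tied. Divide by an integer large enough to keep all partial sums within the bounds. The preceding observation shows that $(a,c)$ is tied. ∎

### 3.2 The construction

**Matrices.** Let $G$ act on $\mathbb Q\oplus\mathbb Q^{4\times4}$ by $g(s,M)=(s,gM)$. Write $z_g=(1,g)$ for $g\in SL_4(\mathbb Z)$.

Let $\nu(z)\in\mathbb Q^m$ be the column of all monomials of degree $n$ in the 17 coordinates of $z$. There is a representation $R$ of $G$ with $\nu(gz)=R(g)\nu(z)$. Put
$$K(z)=\nu(z)\nu(z)^{\mathsf T},\qquad S=\operatorname{span}_{\mathbb Q}\{K(z)\}.$$
The group acts on $S$ by $g\cdot M=R(g)MR(g)^{\mathsf T}$, and $g\cdot K(z)=K(gz)$.

**Lemma 3.** Any set of at most $n$ pairwise non-proportional rank-one matrices in $S$ is linearly independent.

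*Proof.* The $(\mu,\mu')$ entry of a matrix in $S$ depends only on the monomial $\mu\mu'$. A rank-one member is therefore a multiple of $uu^{\mathsf T}$, where $u_\mu u_{\mu'}=u_\lambda u_{\lambda'}$ whenever $\mu\mu'=\lambda\lambda'$. These equations define the Veronese variety [Ha, Example 2.4], so $u$ is a multiple of some $\nu(z)$. The matrix is thus a multiple of $K(z)$.

Given at most $n$ pairwise non-proportional points, there is a product of $2n$ linear forms that is nonzero at any chosen one and vanishes at the others. Every form of degree $2n$ in $z$ is a linear function of $K(z)$. Independence follows. ∎

**A graph.** Take $r$ cycles of length $n+1$, disjoint except for a common vertex $o$. Label each directed edge $j\to i$ by $g_{ij}\in G$, with $g_{ji}=g_{ij}^{-1}$. One edge of the $s$th cycle carries $g_s$, and all other edges carry the identity.

Give each vertex $j$ a row $X_j$ of $m$ indeterminates. For a neighbour $i$ of $j$, put $Y_{ji}=X_iR(g_{ij})$. Let $U_j$ be the rational vector space of polynomials
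$$u=\ell+\sum_{i\text{ adjacent to }j}X_jM_iY_{ji}^{\mathsf T},\qquad \sum_iM_i\in S.$$
Here the $M_i$ are rational $m\times m$ matrices, and $\ell$ has degree at most one in the variables at $j$ and its neighbours. Define the linear map $\pi_j:U_j\to S$ by $\pi_j u=\sum_iM_i$.

**Lemma 4.**

(a) If $i,j$ are adjacent and $u\in U_i\cap U_j$, then $\pi_i u=g_{ij}\cdot\pi_j u$.

(b) If the quadratic part of $u\in U_j$ is a product of two linear forms, then $\pi_j u$ has rank at most one.

*Proof.* (a) The quadratic part involves only $X_i$ and $X_j$. With $M=\pi_j u$, which is symmetric, it equals
$$X_jMY_{ji}^{\mathsf T}=X_i(g_{ij}\cdot M)Y_{ij}^{\mathsf T}.$$

(b) A nonzero quadratic part is homogeneous of degree one in $X_j$, and of degree one in the other variables. Its factors must have the forms $X_j\alpha$ and $\sum_iY_{ji}\beta_i$. Hence $\pi_j u=\alpha(\sum_i\beta_i)^{\mathsf T}$. ∎

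**Base events.** Choose a basis $(e_{jl})_l$ of $U_j$ whose members have positive constant terms and sum to $1$. To obtain one, start from a basis $1,u_1,\dots,u_{q-1}$ in which the $u_l$ have no constant term. Take the polynomials $1/q+u_l$ together with $1/q-\sum_l u_l$.

Let $\Lambda$ be the set of all pairs $(j,l)$. A polynomial in $U_j$ determines a vector in $\mathbb Q^\Lambda$ through its coordinates in this basis. Write $\langle u|v\rangle_j$ for the resulting values.

**Independence.** Let $x,y\in U_j$ be linear forms with $xy\in U_j$. For rationals $\delta,\delta'>0$, put
$$p=\tfrac12+\delta x,\qquad q=\tfrac12+\delta'y.$$
Call $(\delta,\delta')$ *admissible* if $pq$, $p(1-q)$, $(1-p)q$ and $(1-p)(1-q)$ have strictly positive coordinates. All sufficiently small choices are admissible. By convexity, decreasing $\delta$ or $\delta'$ preserves admissibility. For an admissible choice, define
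$$x\perp_j y\quad\Longleftrightarrow\quad\langle pq|p\rangle_j=\langle q|1\rangle_j.\tag{1}$$

**Lemma 5.** In an order with fair coins, (1) does not depend on the admissible choice. The relation $\perp_j$ is symmetric, and $x\perp_j y_1$ and $x\perp_j y_2$ imply $x\perp_j y$ for every rational combination $y$ of $y_1,y_2$.

*Proof.* Symmetry is exchange. Fix $p$ and apply Lemma 2 with $b=p$ and $d=1$. The pair $(p,1)$ is tied, and $(pq,q)$ depends linearly on $q$. So changing $\delta'$ does not affect (1), and by symmetry neither does changing $\delta$. Any two admissible choices have a common smaller one. For the last assertion, choose $\delta,\delta'$ admissible for $y_1,y_2$ and $y$, and apply Lemma 2 again. ∎

**The principle $\Phi_h$.** Fix a neighbour $o'$ of $o$. The principle concerns a partition of $\Omega$ into cells, $2^N$ for each element of $\Lambda$. Such a partition is described by the terms $Z_1,\ Z_2\setminus Z_1,\dots$ and their common complement. The premises are as follows.

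- **P0.** All cells are non-null, and cells in the same base event are equally likely.
- **P1.** For each edge $ij$ and each $u$ in a fixed basis of $U_i\cap U_j$,
$$\langle\tfrac12+\delta u\,|\,1\rangle_i=\langle\tfrac12+\delta u\,|\,1\rangle_j,$$
where $\delta>0$ is a rational small enough for both sides to be defined.
- **P2.** For each $j$, all neighbours $i,i'$ of $j$, and all standard basis vectors $\alpha,\beta$,
$$X_j\alpha\perp_j(Y_{ji}-Y_{ji'})\beta.$$
- **P3.** $X_o\nu(z_I)\perp_oY_{oo'}\nu(z_I)$, where $I$ is the identity matrix.

The conclusion is
$$X_o\nu(z_h)\perp_oY_{oo'}\nu(z_h).$$

The products required here lie in the appropriate $U_j$. Their images under $\pi_j$ are $0$ in P2, $K(z_I)$ in P3, and $K(z_h)$ in the conclusion. Write each independence statement using one admissible choice. Take $N$ large enough to express all the comparisons with cells. Then $\Phi_h$ is computable from $h$.

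### 3.3 If $h\in G$, then $\Phi_h$ holds in every order with fair coins

Assume the premises. By P2 and Lemma 5, the statement
$$J(j,z):\qquad X_j\nu(z)\perp_jY_{ji}\nu(z)$$
does not depend on the neighbour $i$.

Let $i,j$ be adjacent. By P1 and Lemma 2, $\langle u|1\rangle_i=\langle u|1\rangle_j$ for every $u\in U_i\cap U_j$ for which both sides are defined. Apply this to $p$, $q$ and $pq$ in (1), and use Lemma 1(b). It follows that $x\perp_i y$ iff $x\perp_j y$, whenever $x,y,xy\in U_i\cap U_j$.

Now take
$$x=X_j\nu(z)=Y_{ij}\nu(g_{ij}z),\qquad y=Y_{ji}\nu(z)=X_i\nu(g_{ij}z).$$
By symmetry of independence, $J(j,z)$ is equivalent to $J(i,g_{ij}z)$. Going around the $s$th cycle shows that $J(o,z)$ is equivalent to $J(o,g_sz)$. Premise P3 is $J(o,z_I)$. Since $h\in G$, we obtain $J(o,z_h)$, which is the conclusion.

### 3.4 If $h\notin G$, then $\Phi_h$ fails in an order with fair coins satisfying $T$

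Define $\chi$ on the matrices of rank at most one in $S$ by
$$\chi(cK(z_g))=c\quad\text{for }g\in Gh,\ c\in\mathbb Q,$$
and $\chi=0$ on all the others. The matrices $K(z_g)$ are pairwise non-proportional, so $\chi$ is well defined. It is homogeneous and $G$-invariant. Moreover,
$$\chi(K(z_I))=0,\qquad\chi(K(z_h))=1.$$

Consider families $\psi=(\psi_j)$ of linear functionals $S\to\mathbb Q$, one for each vertex. We use two kinds of *constraint* on $\psi$.

- The *edge constraint* for $ij$ says that $\psi_i(g_{ij}\cdot M)=\psi_j(M)$ for all $M\in S$. By Lemma 4(a), it makes $\psi_i\pi_i$ and $\psi_j\pi_j$ agree on $U_i\cap U_j$.
- A *point constraint* says that $\psi_j(M)=\chi(M)$, for one vertex $j$ and one $M\in S$ of rank at most one.

**Lemma 6.** Any set of at most $n$ constraints can be satisfied.

*Proof.* The edges involved form a forest, because each cycle has $n+1$ edges. So there are $\gamma_j\in G$ with $\gamma_i=g_{ij}\gamma_j$ along these edges. For any linear functional $\psi_*$, the family $\psi_j(M)=\psi_*(\gamma_j^{-1}\cdot M)$ satisfies the edge constraints.

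By invariance of $\chi$, the point constraints now ask $\psi_*$ to agree with $\chi$ on at most $n$ matrices of rank at most one. This is possible by Lemma 3 and homogeneity. ∎

Introduce one more indeterminate $t_j$ for each vertex, and put $V=\bigoplus_jt_jU_j$. Evaluate all indeterminates at algebraically independent real numbers. Choose every $t_j$ positive, and the $X$-variables so small that every $e_{jl}$ is positive. Define
$$L_\psi\Big(\sum_jt_ju_j\Big)=\sum_jt_j\big(u_j+\varepsilon\,\psi_j(\pi_j u_j)\big)\in\mathbb R[\varepsilon].$$

For $a,b,c,d\in V$ with $b,d\ne0$, put
$$\Delta_\psi=L_\psi(a)L_\psi(d)-L_\psi(b)L_\psi(c).$$
Its *sign* means its sign for all sufficiently small real $\varepsilon>0$. A set of constraints *fixes* $(a,b,c,d)$ if this sign is the same for every $\psi$ satisfying those constraints.

**Lemma 7.** Every such quadruple is fixed by at most $8r+4$ constraints.

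*Proof.* If $ad-bc$ is a nonzero polynomial, its real value is nonzero and determines the sign. If $a=c=0$, then $\Delta_\psi=0$. We may therefore assume that $ad=bc$ and that all four are nonzero.

The four polynomials are linear forms in the $t_j$ over the field $\mathbb Q(X)$, so they are irreducible over that field. By unique factorization, $a$ is a $\mathbb Q(X)$-multiple of $b$ or of $c$. Interchanging $b$ and $c$ does not change $\Delta_\psi$. So assume
$$a=\rho b,\qquad c=\rho d,\qquad \rho=f/f',$$
with $f,f'\in\mathbb Q[X]$ coprime. The coefficients of $t_j$ then have the form
$$a_j=fv_j,\quad b_j=f'v_j,\quad c_j=fw_j,\quad d_j=f'w_j$$
for polynomials $v_j,w_j$. Call $j$ *active* if $v_j$ or $w_j$ is nonzero. Let $e=\max(\deg f,\deg f')$. Since $b\neq0$, we have $e\le2$.

*Case $e=0$.* Here $\rho$ is rational, so $\Delta_\psi=0$ for all $\psi$.

*Case $e=1$.* Some variable at a vertex $i$ occurs in $f$ or $f'$. Every active vertex is therefore $i$ or a neighbour of $i$, so there are at most $2r+1$ of them. Each $v_j$ and $w_j$ has degree at most one. By Lemma 4(b), the matrices $\pi_ja_j,\pi_jb_j,\pi_jc_j,\pi_jd_j$ have rank at most one. The corresponding point constraints at the active vertices determine $\Delta_\psi$. There are at most $4(2r+1)$ of them.

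*Case $e=2$.* Here all $v_j,w_j$ are rational, and $f,f'\in U_j$ for every active $j$. A quadratic monomial of $f$ or $f'$ identifies a single edge, and every active vertex is an endpoint of that edge. Under its edge constraint, the quantities
$$\phi=f+\varepsilon\psi_j(\pi_jf),\qquad\phi'=f'+\varepsilon\psi_j(\pi_jf')$$
are the same for all active $j$. Put $v=\sum t_jv_j$ and $w=\sum t_jw_j$. Then
$$\Delta_\psi=(\phi v)(\phi'w)-(\phi'v)(\phi w)=0.\qquad∎$$

Let $\operatorname{sgn}(a,b,c,d)$ be the sign given by a fixing set of at most $8r+4$ constraints. It does not depend on the set, since any two such sets can be satisfied together by Lemma 6.

**The countermodel.** Let $\Omega=\Lambda\times\{0,1\}^{\mathbb N}$, with the events that depend on finitely many coordinates. Let $\mu$ be fair-coin measure, and let $A_{jl}$ be the section of $A$ over $(j,l)$. Put
$$\hat A=\sum_{j,l}\mu(A_{jl})\,t_je_{jl}\in V.$$
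Declare only $\emptyset$ null, and define
$$A|B\preceq C|D\quad\Longleftrightarrow\quad\operatorname{sgn}\big(\widehat{A\cap B},\hat B,\widehat{C\cap D},\hat D\big)\le0.$$

Take any $k$ comparisons. By Lemmas 6 and 7, a single $\psi$ gives all their signs. For small real $\varepsilon>0$, the map $A\mapsto L_\psi(\hat A)$ is finitely additive and positive on nonempty events. After normalization, it is a real probability that gives these $k$ comparisons the same truth values as $\preceq$.

Consequently every instance of A1–A6 and of $T$ holds. The order has fair coins, since an unused coordinate splits any event into two parts with the same vector.

It remains to evaluate $\Phi_h$. Use the cells determined by $\Lambda$ and the first $N$ coins. Premise P0 is immediate. In P1, the relevant edge constraint gives $\Delta_\psi=0$. For an independence statement (1),
$$\Delta_\psi=\varepsilon\,t_j^2\,\delta\delta'\,\psi_j(\pi_j(xy)).$$
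This vanishes in P2. One point constraint makes it vanish in P3, and one makes it positive in the conclusion. So all premises hold and the conclusion fails.

Together with §3.3, this reduces membership in $G$ to the problem in Theorem 1. ∎

**Proof of the Corollary.** The polarization rule infers $\varphi$ from
$$\big(A\cap Z|\Omega\sim A\setminus Z|\Omega\big)\to\varphi,$$
where the letter $Z$ occurs in neither $A$ nor $\varphi$. It is sound in every order with fair coins, as is the version that halves several events at once.

Suppose a finite set $T$ were complete with this rule. Then every numerically valid principle would hold in all orders with fair coins satisfying $T$. The converse also holds, because any finite probability space can be extended by fair coins. Tarski's theorem would then decide the problem in Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Representation

Suppose the order has all coins and satisfies (F). If its only values are $0$ and $1$, no two non-null events are disjoint, and $P$ itself is a representing probability. So assume that some value lies strictly between them.

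We build an ordered ring from the values. There is a parallel with the representation of product MV-algebras by ordered rings [Mo], but here the operations must first be recovered from the order.

By averaging, a coin for a finite subalgebra has its specified value given every non-null event of that subalgebra. By joining pieces of several coins, we can also prescribe an event's value separately on each non-null cell of a finite partition.

**Step 1: products.** For values $x\neq0$ and $y$, choose $C\subseteq B$ with $P(B)=x$ and $[C|B]=y$. Define $xy=P(C)$, and put $0y=0$.

By Lemma 1(b), this is well defined and strictly increasing in $y$ when $x\ne0$. The same lemma gives
$$[C|A]=[B|A]\,[C|B]\qquad(C\subseteq B\subseteq A,\ B\text{ non-null}).\tag{2}$$
Multiplication is commutative by A6(a). It is associative by (2), applied to a chain of four events. Its identity is $1$.

**Step 2: one half.** We use von Neumann's procedure for obtaining a fair coin from a biased one [N]. Take a value $0<c<1$. Choose $Z,Z'$ with
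$$P(Z)=[Z'|Z]=[Z'|Z^c]=c,$$
and put $\bar c=P(Z^c)$. Then
$$P(Z\setminus Z')=c\bar c=\bar cc=P(Z'\setminus Z)\neq0.$$
Given their union, these two events have a common value $\eta\ne0$. By Lemma 1(a), $[H|B]=\eta$ always implies $[H^c|B]=\eta$.

**Step 3: means.** Let $\mathbf x=(x_1,\dots,x_q)$ be a list of values with $q=2^N$. Any non-null $B$ has a partition into cells $B_i$ with $[B_i|B]=\eta^N$. Choose $Z$ with $[Z|B_i]=x_i$, and define
$$m(\mathbf x)=[Z|B].$$

We have $[Z\cap B_i|B]=\eta^Nx_i$. By A5, the mean is therefore well defined, symmetric, and strictly increasing in each entry. For lists of equal length,
$$m(\mathbf x,\mathbf y)=m(m(\mathbf x),m(\mathbf y)),\qquad m(x,\dots,x)=x,\qquad m(c\mathbf x)=c\,m(\mathbf x).\tag{3}$$
For the first identity, halve $B$ before partitioning it. The second is averaging. For the third, intersect $Z$ with a coin of value $c$ for the algebra generated by $Z$ and the $B_i$.

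For disjoint events $A,A'$ we also have
$$m(P(A),P(A'))=m(P(A\cup A'),0).\tag{4}$$
To see this, take a coin $H$ of value $\eta$ for the algebra they generate. By exchange, each event in that algebra keeps its value given $H$ or $H^c$. The two sides of (4) are thus
$$P\big((A\cap H)\cup(A'\cap H^c)\big)\quad\text{and}\quad P\big((A\cap H)\cup(A'\cap H)\big).$$
They are equal by A5, because $P(A'\cap H^c)=\eta P(A')=P(A'\cap H)$.

**Step 4: a ring.** Let $\mathcal R_0$ be the ring of formal integer combinations of values, with the multiplication of Step 1 and with the value $0$ identified with zero. After padding with zeros, each element can be written as $\sum x_i-\sum y_i$ for two lists of the same length $2^N$. Give it the sign
$$\operatorname{cmp}(m(\mathbf x),m(\mathbf y)).$$

This is well defined. Further padding does not change the sign, by (3) and strict monotonicity. If $(\mathbf x',\mathbf y')$ represents the same element with lists of the same length, then $(\mathbf x,\mathbf y')$ is a permutation of $(\mathbf y,\mathbf x')$. Hence
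$$m(m(\mathbf x),m(\mathbf y'))=m(m(\mathbf y),m(\mathbf x')),$$
and strict monotonicity forces the two signs to agree.

By the first identity in (3), a sum of nonnegative elements is nonnegative, and it is positive if either summand is. By the third, multiplication by a value sends elements of sign zero to elements of sign zero. These elements therefore form an ideal. Let $\mathcal R$ be the quotient ring.

The additive group of $\mathcal R$ is totally ordered, and the values embed in it in their original order. By (2)–(4), the map $P$ is finitely additive into $\mathcal R$, and
$$[A|B]\,P(B)=P(A\cap B),\qquad\sum_{i=1}^q x_i=q\,m(\mathbf x).\tag{5}$$

**Step 5: products of positive elements.** This is the only use of (F). By (5), every positive element of $\mathcal R$ is a positive integer multiple of $x-y$, for some values $x>y$. We may assume $y>0$, because
$$x-y=2\big(m(x,1)-m(y,1)\big).$$

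Take values $x>y>0$ and $x'>y'$. Choose $H$ with $P(H)=\eta$, and $A$ with $[A|H]=x$ and $[A|H^c]=y$. In the partition generated by $A$ and $H$, let $B$ have value $x'$ on the non-null cells inside $H$, and value $y'$ on those outside $H$.

The hypotheses of (F) hold, so $P(A\cap B)>P(A)P(B)$. In other words,
$$m(xx',yy')>m(x,y)\,m(x',y').$$
Multiplying by $4$ and using (5) gives $2(xx'+yy')>(x+y)(x'+y')$. Hence
$$(x-y)(x'-y')>0.$$

Thus $\mathcal R$ is an ordered integral domain. By (5), $P$ represents the order in its field of fractions. This proves part 1.

On a finite subalgebra, representability is a finite system of polynomial equations and inequalities with integer coefficients. A solution in an ordered field is a solution in its real closure. By Tarski's transfer principle [T], there is then a solution in $\mathbb R$.

Conversely, take the product of a finite probability space with Lebesgue measure on $[0,1]$. Its order has all coins. It satisfies (F), because under the hypotheses of (F),
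$$P(A\cap B)-P(A)P(B)=P(H)P(H^c)\big(P(A|H)-P(A|H^c)\big)\big(P(B|H)-P(B|H^c)\big).$$
This proves part 2.

### 4.2 The proof system

Use propositional logic and replacement of Boolean-equivalent terms. The axioms are A1–A6, (F), and the convention on null conditions. There is one further rule.

> **Coin rule.** From $\big(\bigwedge_B\, Z|B\sim C|D\big)\to\varphi$, infer $\varphi$.

Here $B$ ranges over the atoms generated by a finite list of letters. The letter $Z$ must not occur in that list, in $C$ or $D$, or in $\varphi$.

The rule is sound. A numerical countermodel to $\varphi$ can be extended by an independent event $Z$ of probability $P(C|D)$. If $D$ is null, the antecedent is true by convention.

For completeness, suppose $\varphi$ is unprovable. Start with $\neg\varphi$ and enumerate all choices of a finite list of letters and terms $C,D$. For each choice in turn, add the antecedent of the rule with a fresh letter $Z$. This preserves consistency: otherwise the rule would refute the conjunction of the formulas already chosen.

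Extend the resulting set to a maximal consistent set. It defines an order on the free Boolean algebra generated by the letters, which we may regard as an algebra of sets. This order has all coins, satisfies (F), and falsifies $\varphi$. By part 2, its restriction to the letters of $\varphi$ is numerical. So $\varphi$ is not numerically valid. ∎

## 5. Proof of Theorem 3

Order the ring $\mathbb D=\mathbb R[\epsilon]/(\epsilon^2)$ lexicographically, with $\epsilon$ a positive infinitesimal. Elements with positive real part are units, and multiplication by them preserves strict and weak inequalities.

**Axiom (F) is needed.** Give four points the weights
$$\tfrac14(1-\epsilon),\quad\tfrac14,\quad\tfrac14,\quad\tfrac14(1+\epsilon).$$
Adjoin infinitely many independent coins of each bias $a+b\epsilon$ with $0<a<1$. Use the events that depend on finitely many coins.

Every nonempty event has a weight with positive real part. Conditional probabilities therefore exist in $\mathbb D$, and each is $0$, $1$, or one of the available biases. Axioms A1–A6 follow from additivity and multiplication by positive units, just as over $\mathbb R$. So we have an order with all coins.

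On the original four points it satisfies
$$\{1\}|\{1,2\}\sim\{3\}|\{3,4\},\qquad\{2\}\sim\{3\},\qquad\{1,4\}\sim\{2,3\},\qquad\{1\}\prec\{4\}.$$
A representation in an ordered field would have $p_1p_4=p_2^2$ and $p_1+p_4=2p_2$. This forces $(p_1-p_4)^2=0$, contradicting $p_1<p_4$.

**Domotor's axioms are insufficient.** These axioms concern comparisons $A\times B\preceq C\times D$, which are to be represented by $P(A)P(B)\le P(C)P(D)$; see [D, p. 66] and [IIMM, §4.2]. They require nontriviality, nonnegativity, symmetry of the factors, totality, and two cancellation schemes.

Each scheme starts from two lists of $q$ products. It says that if the first $q-1$ comparisons go one way, the last goes the other way. In the *additive* scheme, the indicator functions of the two lists have equal sums on $\Omega^2$. In the *multiplicative* scheme, one list is obtained by permuting the factors of the other, and the products in the premises are nonzero.

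Give three points the weights $1-\epsilon,\ 1,\ 1+\epsilon$, and compare products by $w(A)w(B)\in\mathbb D$. The first four requirements are immediate. The additive scheme holds because $w\otimes w$ is additive with values in an ordered group. For the multiplicative scheme, multiply the premises and cancel positive units.

A real representation would satisfy $0<p_1<p_2<p_3$, together with
$$p_1p_3=p_2^2,\qquad(p_1+p_2)(p_2+p_3)=(p_1+p_3)^2.$$
These equations are required because $(1-\epsilon)(1+\epsilon)=1$ and $(2-\epsilon)(2+\epsilon)=4$. With $s=p_1+p_3$, they give $(s-2p_2)(s+p_2)=0$. Hence $s=2p_2$, and $(p_1-p_3)^2=s^2-4p_2^2=0$. This is a contradiction. ∎

## 6. Proof of Theorem 4

In [MS], experiments share a parameter set $\Theta$. A *likelihood order* compares conditional events whose conditions specify a single parameter value. A *joint order* also allows uncertainty about the parameter. It agrees with the likelihood order wherever both are defined, and has the same prior values in every experiment. The axioms apply within and across experiments, so Lemma 1 does too.

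The outcome set of a *uniform mixture* of two experiments is the disjoint union of their outcome sets. The two parts are equally likely under every parameter value. Given its part, each outcome has its original likelihood.

### 6.1 Entailment with mixtures

One parameter value suffices. Mix a finite experiment with itself, and identify each event with the union of its two copies. By A5 and Lemma 1(b,d), this preserves all values, and the two copies are equally likely. Repeating the construction embeds the experiment in an order with fair coins.

Conversely, regard the finite partitions of an order with fair coins as experiments. Given two of them, choose $Z$ to halve every cell of their common refinement. By A5 and Lemma 1(b,d), $Z$ and $Z^c$ are equally likely, and conditioning on either preserves the values of events in that refinement. Using the first partition on $Z$ and the second on $Z^c$ gives a uniform mixture.

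Thus the premises of $\Phi_h$ entail its conclusion in families closed under uniform mixtures exactly when $h\in G$. ∎

### 6.2 The strong law of likelihood

Let $E,F$ be disjoint events of one experiment, such as two distinct outcomes. Let $H=\{\theta_1,\theta_2\}$. In every joint order in which the terms are defined,
$$\operatorname{cmp}\big([\theta_1|E\cap H],[\theta_1|F\cap H]\big)=\operatorname{cmp}\big([E|E\cup F,\theta_1],[E|E\cup F,\theta_2]\big).\tag{6}$$

To prove this, put $G=(E\cup F)\cap H$. By averaging, the left side equals $\operatorname{cmp}([\theta_1|E\cap G],[\theta_1|G])$. By exchange, this equals $\operatorname{cmp}([E|\theta_1\cap G],[E|G])$. By averaging again, it equals the right side. ∎

So a single likelihood comparison determines which observation better supports $\theta_1$, for every prior. Numerically, it is the comparison of the two likelihood ratios. The negative result of [MS, Theorem 3] does not apply, because it admits only unconditional likelihoods.

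### 6.3 Priors and mixtures need not exist

Assumption 1 of [MS] says that every likelihood order extends to a joint order with any prescribed nonempty set of non-null parameter values. Assumption 2 says that any two experiments have a uniform mixture. One example refutes both.

Take two parameter values and six outcomes, with unnormalized weights
$$w_1=(a,b,c,d,e,f),\qquad w_2=(a+s,\ b-s,\ c+s,\ d+u,\ e-u,\ f+u).$$
Choose the eight numbers algebraically independent, with all weights positive. Put
$$A_1=\{1,2\},\quad A_2=\{4,5\},\quad A_3=\{2,3\},\quad A_4=\{5,6\}.$$

We first find all ties between distinct conditional events with values strictly between $0$ and $1$. Suppose
$$w_i(A)w_j(D)=w_i(B)w_j(C),\qquad\emptyset\ne A\subsetneq B,\quad\emptyset\neq C\subsetneq D.$$
Unique factorization and comparison of the coefficients of $a,\dots,f$ give $A=C$ and $B=D$. If $i\ne j$, they also give $w_1(A)=w_2(A)$ and $w_1(B)=w_2(B)$. Up to complementation, there are therefore exactly four ties:
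$$[A_i|A_i\cup A_{i+1},\theta_1]=[A_i|A_i\cup A_{i+1},\theta_2]\qquad(i\bmod4).\tag{7}$$

Change the tie for $i=1$ to $<$, and its complement to $>$. Leave every other comparison unchanged.

The result satisfies the axioms. The four ratios $w_2(A_i)/w_1(A_i)$ can be varied independently near $1$, and each comparison in (7) depends only on the order of two consecutive ratios. Any three of our four requirements can therefore be met by a small perturbation of $w_2$, which preserves all the original strict comparisons. Each axiom instance compares at most three pairs of conditional events.

*There is no joint order with both parameter values non-null.* If there were, (6) would give
$$[\theta_1|A_1]<[\theta_1|A_2]=[\theta_1|A_3]=[\theta_1|A_4]=[\theta_1|A_1].$$

*The experiment has no uniform mixture with itself.* Suppose it had one. Let $B_1,B_2$ be the first copies of $A_1,A_2$, and let $B_3,B_4$ be the second copies of $A_3,A_4$. These four events are disjoint; call their union $G$. The two copies of an event are equally likely. So, by A5 and Lemma 1(b), replacing the $A_i$ by the $B_i$ preserves every value in (7).

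Put $s_i=\operatorname{cmp}([B_i|G,\theta_1],[B_i|G,\theta_2])$. For each of the three remaining ties, Lemma 1(b) gives
$$s_i=\operatorname{cmp}\big([B_i\cup B_{i+1}|G,\theta_1],[B_i\cup B_{i+1}|G,\theta_2]\big)=s_{i+1}.$$
All four signs are thus equal. Since the $B_i$ partition $G$, A5 forces them to be zero. Then A5 and Lemma 1(b) restore the tie for $i=1$, a contradiction. ∎

### 6.4 Stopping rules

Let $\Theta=\Theta_1\times\Theta_2$ be finite. Write $a$ and $b$ for values of the two parameters, regarded as events. Assume they are independent in the prior. Consider two sequential experiments that differ only in non-informative stopping rules. The definitions in [MS] give the following properties, wherever the likelihoods are defined.

1. Given the past and that sampling continues, the likelihood of the next observation depends on $a$, but not on $b$ or on the experiment.
2. Given the past, the likelihood of continuing does not depend on $a$.

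We prove that any sequence of observations that is non-null in both experiments gives the same posterior values to all subsets of $\Theta_1$. This is Conjecture 1 of [MS]. The proof also covers the case where one learns that sampling has stopped. It uses conditional independence in the manner of Dawid [Da], and needs neither of the assumptions just refuted.

Call a non-null event $S$ *split* if $[a|b\cap S]=[a|S]$ for all $a,b$ with $b\cap S$ non-null. By exchange, this property is symmetric in the two parameters. The sure event is split.

**Claim.** Let $S$ be split, and let $S'\subseteq S$ be non-null. If $[S'|a\cap b\cap S]$ does not depend on $a$, then $S'$ is split and $[a|S']=[a|S]$ for all $a$.

*Proof.* Fix $b$ with $b\cap S'$ non-null. Averaging over $a$ gives $[S'|a\cap b\cap S]=[S'|b\cap S]$ wherever the left side is defined. Exchange then gives
$$[a|b\cap S']=[a|b\cap S]=[a|S].$$
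This also holds when $a\cap b\cap S$ is null. Averaging over $b$ proves the claim. ∎

By symmetry, $S'$ is also split if its likelihood does not depend on $b$.

Now reveal the data step by step, alternating between whether sampling continues and what the next observation is. The current event remains split in both experiments. By the claim, learning that sampling continues or stops leaves the values of the $a$'s unchanged.

Consider an observation step, from $S$ to $S'$ in the first experiment and from $T$ to $T'$ in the second. Suppose inductively that $[a|S]=[a|T]$ for all $a$. Whenever this value is nonzero, property 1 and averaging over $b$ give $[S'|a\cap S]=[T'|a\cap T]$. By Lemma 1(a,b),
$$[a\cap S'|S]=[a\cap T'|T]\qquad\text{for all }a.$$
Adding over $a$ gives $[S'|S]=[T'|T]$. Lemma 1(b) then gives $[a|S']=[a|T']$, which completes the induction. Axiom A5 extends the equality to every subset of $\Theta_1$. ∎
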